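# Multiphoton pulses in a waveguide from a number of master equations independent of the photon number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized master equation for an $N$-photon pulse driving emitters in a waveguide is a hierarchy of $(N+1)(N+2)/2$ coupled equations. We prove that it can be replaced, with trace-norm error $\epsilon$, by $O(\log(1/\epsilon))$ uncoupled equations of the same size, uniformly in $N$. For a single emitter, an atomic mirror, or an array with nonguided loss, the count is also independent of the shape and duration of the pulse. Matching upper and lower bounds give the best possible exponential rate of such a reduction at large $N$. The same equations yield the output pulse shapes and two-time correlations, and the reduction remains valid with retardation. For an arbitrary state of several pulse modes, we construct an unbiased estimator whose size is bounded independently of the state.

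## I. INTRODUCTION

Emitters coupled to a one-dimensional waveguide can absorb, store and reshape travelling pulses, which makes them candidates for the nodes of a quantum network [1]. A coherent pulse acts as a classical drive, so one master equation describes it at any intensity [2]. A nonclassical pulse is harder to treat, because absorbing a photon changes the state of the light that has yet to arrive.

For Fock-state pulses, Gheri et al. [3] and Baragiola et al. [4] introduced hierarchies of master equations. Liao, Lu and Zubairy [5] derived the hierarchy and the input-output relations for many emitters with frequency modulation and nonguided decay. They need $(N+1)(N+2)/2$ coupled equations for $N$ photons. Excitation conservation can compress these to the equivalent of $N+1$ density matrices, but the growth with $N$ remains. Kiilerich and Mølmer represent the pulse by a virtual cavity [6]. In a suitable interaction picture this model can be truncated to a band of Fock states, whose width depends on the number of excitations exchanged with the scatterer [7,8]. Matrix product states can include retardation [9] and have been applied to Fock pulses of up to eight photons [10].

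Another approach starts from coherent states. Shi et al. obtain Fock inputs by differentiating with respect to the coherent amplitude [11]. Li, Liao and Liu recently reached $N\sim100$ by combining the singular $P$ function with a closed-form solution for one emitter and a resonant exponential pulse [12]. Finite superpositions avoid derivatives, but $N+1$ coherent states are needed to approximate $|N\rangle$ to arbitrary precision [13,14]. We know of no earlier method with a proven size and error that are uniform in both the photon number and the pulse duration.

In this article we give such a method (Theorem 1), determine the optimal rate of convergence (Theorem 2), and treat arbitrary states of finitely many pulse modes (Theorem 3). We build on off-diagonal coherent-state representations [15] and their master equations [16], superpositions on a circle [17], and the suppression of coherences by loss [18]. The contour integral we discretize is also used in analytic depoissonization [19]. The new results are the uniform bounds and their optimality.

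Section II bounds the response of the emitters to a pair of coherent states. Section III applies this bound to nonclassical wavepackets, and Sec. IV is a summary. The longer proofs are in the appendices.

## II. SCATTERING THEORY FOR PAIRS OF COHERENT STATES

### A. Master equation with two coherent amplitudes

Consider $N_a$ two-level emitters at positions $z_j$, and set $\hbar=1$. Without input light and without retardation, their generator is

$$
\mathcal L_t\rho=-i[H_S(t),\rho]+\sum_{jl}D_{jl}\Big(\sigma_l^-\rho\sigma_j^+-\tfrac12\{\sigma_j^+\sigma_l^-,\rho\}\Big).\tag{1}
$$

Here $H_S(t)$ contains the frequency modulation and the dipole-dipole interaction. Right-going light couples to $c=\sum_jv_j^*\sigma_j^-$. In Ref. [5],

$$
v_j=\sqrt{\Gamma_j/2}\,e^{ik_az_j},\qquad D=vv^\dagger+v^*v^T+\gamma,
$$

where $k_a=2\pi/\lambda_a$, $\Gamma_j$ is the guided decay rate, and $\gamma\ge0$ is the matrix of nonguided decay rates.

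We use only two properties: $D\ge vv^\dagger$, and $H_S(t)$ commutes with $\hat n=\sum_j\sigma_j^+\sigma_j^-$. We call any such system an *array*, so chiral couplings are included.

Let $|n\rangle$ be the Fock states of a right-going mode with normalized envelope $u(t)$. Let $U(t)$ be the joint propagator and $\rho_S$ the initial emitter state. The operators $\rho_{mn}=\mathrm{Tr}_{\rm field}[U(\rho_S\otimes|m\rangle\langle n|)U^\dagger]$ have trace norm at most one. They obey the hierarchy [4,5]

$$
\dot\rho_{mn}=\mathcal L_t\rho_{mn}-i\sqrt m\,u\,[c^\dagger,\rho_{m-1,n}]-i\sqrt n\,u^*[c,\rho_{m,n-1}],\tag{2}
$$

with $\rho_{mn}(0)=\delta_{mn}\rho_S$. The physical state for an $N$-photon pulse is $\rho_{NN}$.

Define the generating function

$$
R(\alpha,\alpha')=e^{-\alpha\alpha'^*}\sum_{m,n}\frac{\alpha^m(\alpha'^*)^n}{\sqrt{m!\,n!}}\rho_{mn}.\tag{3}
$$

Summing Eq. (2) gives the closed equation [11,16]

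$$
\dot R=\mathcal L_tR-i[\varphi(t)c^\dagger+\varphi'(t)^*c,\,R],\qquad R(t=0)=\rho_S,\tag{4}
$$

with $\varphi=\alpha u$ and $\varphi'=\alpha'u$. For $\varphi=\varphi'$ this is the coherent-state master equation. Otherwise the drive is not Hermitian and $R$ may grow.

Two numbers control this growth. Choose any $\beta\in(0,1]$ satisfying the first relation below, and define $A$ by the second:

$$
vv^\dagger\le\beta D,\qquad A=\sum_j|v_j|\int|u(t)|\,dt.\tag{5}
$$

The integral runs over the time interval of interest. Thus $\beta$ bounds the fraction of emission that enters the input channel, and $A$ is a single-photon pulse area. The value $\beta=1$ is always allowed. Smaller values are available in the following cases.

- For one emitter, or for spacings that are multiples of $\lambda_a/2$, we have $v^*v^T=vv^\dagger$. Hence $\beta=1/2$ is allowed for any $N_a$.
- For any positions, $\gamma\ge\gamma_0\mathbb 1$ with $\gamma_0>0$ implies $\gamma\ge vv^\dagger/C$, where $C=v^\dagger v/\gamma_0$. Hence $\beta=C/(1+C)$ is allowed.

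**Lemma 1.** For square-integrable $\varphi,\varphi'$, the propagator $\mathcal P$ of Eq. (4) over any time interval satisfies, for every operator $Z$,

$$
\|\mathcal PZ\|_1\le\|Z\|_1\exp\min\Big\{\frac\beta2\int|\varphi-\varphi'|^2dt,\ \sum_j|v_j|\int|\varphi-\varphi'|\,dt\Big\}.\tag{6}
$$

*Proof.* Lindblad evolution contracts the trace norm of every operator, because its dual is unital and completely positive.

For the second bound, absorb the Hermitian part of the drive into $\mathcal L_t$. The remainder is $\zeta c^\dagger-\zeta^*c$ with $\zeta=(\varphi-\varphi')/2$, and its norm is at most $|\zeta|\sum_j|v_j|$. The commutator with it has at most twice that norm. Grönwall's inequality gives the bound.

For the first bound, put $\tilde c=c/\sqrt\beta$, $b=\sqrt\beta\,\varphi$ and $b'=\sqrt\beta\,\varphi'$. Let $\mathcal D[\tilde c]$ be the dissipator with jump operator $\tilde c$. By Eq. (5), $\mathcal L_t-\mathcal D[\tilde c]$ is still a Lindblad generator. Define $F=\tilde c+ib$ and $h=(b\tilde c^\dagger+b^*\tilde c)/2$, and define $F',h'$ in the same way from $b'$. Expansion gives

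$$
\begin{aligned}
&FZF'^\dagger-\tfrac12F^\dagger FZ-\tfrac12ZF'^\dagger F'-i(hZ-Zh')\\
&\qquad=\mathcal D[\tilde c]Z-i[\varphi c^\dagger+\varphi'^*c,Z]+\kappa Z,
\end{aligned}\tag{7}
$$

where $\kappa=bb'^*-(|b|^2+|b'|^2)/2$.

The left side is the off-diagonal block of a Lindblad generator with jump operator $F\oplus F'$ and Hamiltonian $h\oplus h'$. Adding $\mathcal L_t-\mathcal D[\tilde c]$ to every block preserves the Lindblad form. Therefore $e^{\int\kappa\,dt}\mathcal P$ is a contraction. Since $\mathrm{Re}\,\kappa=-\beta|\varphi-\varphi'|^2/2$, the bound follows. ∎

From now on we assume $\beta<1$ or $A<\infty$, and define

$$
\begin{aligned}
\Phi(x)&=\max\Big\{\frac{(1-\beta)x^2}2,\ \frac{x^2}2-Ax\Big\},\\
\delta(L)&=\min\Big\{\sqrt{\frac{2L}{1-\beta}},\ A+\sqrt{A^2+2L}\Big\}.
\end{aligned}\tag{8}
$$

Then $\Phi(\delta(L))=L$ and $\delta(L)\ge\sqrt{2L}$. The ratio $\Phi(x)/x^2$ is nondecreasing.

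### B. Response operators and input-output relations

Let $\mathcal O$ be a Heisenberg operator $O_1(t)$ or a product $O_1(t_1)O_2(t_2)$, where the $O_i$ are emitter operators of norm at most one. Its *response operator* $X$ acts on the pulse mode. We define $X$ and its *symbol* $X(\alpha,\alpha')$ by

$$
\langle n|X|m\rangle=\mathrm{Tr}[\mathcal O\,(\rho_S\otimes|m\rangle\langle n|)],\qquad X(\alpha,\alpha')=\frac{\langle\alpha'|X|\alpha\rangle}{\langle\alpha'|\alpha\rangle}.
$$

For one time, Eq. (3) gives $X(\alpha,\alpha')=\mathrm{Tr}[O_1R(t)]$. For two times $t_1\ge t_2$,

$$
X(\alpha,\alpha')=\mathrm{Tr}\big[O_1\,\mathcal P(t_1,t_2)\big(O_2R(t_2)\big)\big].\tag{9}
$$

When $\alpha=\alpha'$, this is the regression theorem. It is exact in the Markov model, since a displacement turns the input into vacuum [2]. Both sides are entire in $(\alpha,\alpha'^*)$, so agreement at $\alpha=\alpha'$ implies agreement everywhere. The other time order follows by conjugation.

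Lemma 1 and $|\langle\alpha'|\alpha\rangle|=e^{-|\alpha-\alpha'|^2/2}$ now give

$$
\|X\|\le1,\qquad|\langle\alpha'|X|\alpha\rangle|\le e^{-\Phi(|\alpha-\alpha'|)}.\tag{10}
$$

We call any operator satisfying Eq. (10) *admissible*. We say that $X$ has *order* $d$ if $\langle n|X|m\rangle=0$ unless $m-n=d$. Excitation conservation ensures order $d$ when $[\rho_S,\hat n]=0$ and the factors of $\mathcal O$ lower $\hat n$ by $d$ in total.

Apart from free propagation, the output fields are $a^R_{\rm out}=a^R_{\rm in}-ic$ and $a^L_{\rm out}=a^L_{\rm in}-ic_L$, where $c_L=\sum_jv_j\sigma_j^-$ in the model of Ref. [5]. We also have $a^R_{\rm in}(t)|N\rangle=\sqrt N\,u(t)|N-1\rangle$. The correlations $G=\langle a_{\rm out}^\dagger(t_1)a_{\rm out}(t_2)\rangle$ are therefore

$$
\begin{aligned}
G_L={}&\langle N|c_L^\dagger(t_1)c_L(t_2)|N\rangle,\\
G_R={}&Nu^*(t_1)u(t_2)+\langle N|c^\dagger(t_1)c(t_2)|N\rangle\\
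&-i\sqrt N\,u^*(t_1)\langle N-1|c(t_2)|N\rangle+i\sqrt N\,u(t_2)\langle N-1|c(t_1)|N\rangle^*,
\end{aligned}\tag{11}
$$

with the average over $\rho_S$ understood. Equal times give the pulse shapes, and Fourier transformation gives the spectra. Only response operators of orders $0$ and $1$ occur.

### C. The effects of retardation

Equation (10) does not rely on the Markov approximation. In the interaction picture of the field, the microscopic Hamiltonian is

$$
H(t)=\frac12\sum_j\varepsilon_j(t)\sigma_j^z+\sum_j\big[\sigma_j^+a(e^{i\omega t}g_j)+\mathrm{H.c.}\big].\tag{12}
$$

Here $a(f)$ annihilates a photon with wavefunction $f$, and the couplings $g_j$ are square integrable. At each detuning $\omega$, $g_j(\omega)$ is a vector over the guided and nonguided channels. It contains the full propagation phases.

Let $e_R$ be the right-going channel, and put

$$
D_{jl}(\omega)=2\pi\langle g_j(\omega),g_l(\omega)\rangle,\qquad v_j(\omega)=\sqrt{2\pi}\,\langle g_j(\omega),e_R\rangle.
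$$

Choose $\beta$ so that $v(\omega)v(\omega)^\dagger\le\beta D(\omega)$ throughout the pulse spectrum. With $u$ denoting the one-photon wavefunction of the pulse, put $\mu_j(t)=\langle e^{i\omega t}g_j,u\rangle$ and $A=\sum_j\int|\mu_j|\,dt$.

**Lemma 2.** With these parameters, the response operators of Eq. (12) are admissible.

*Proof.* Let $\mathcal K$ be the space of wavefunctions $f$ with $f(\omega)\in\mathrm{span}_j\,g_j(\omega)$. For such $f$, the choice of $\beta$ gives $|\langle e_R,f(\omega)\rangle|^2\le\beta\|f(\omega)\|^2$ on the pulse spectrum. By the Cauchy-Schwarz inequality, the projection of $u$ on $\mathcal K$ has squared norm at most $\beta$.

The operator $\mathcal O$ acts as the identity on the Fock space of $\mathcal K^\perp$. Coherent states factorize between the two Fock spaces, and their overlap on $\mathcal K^\perp$ has modulus at most $e^{-(1-\beta)|\alpha-\alpha'|^2/2}$. This gives the first branch of $\Phi$.

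Next let $V$ be the propagator of $H+\sum_j(\alpha\mu_j\sigma_j^++\alpha'^*\mu_j^*\sigma_j^-)$. The added term is bounded, so $V^{\pm1}$ is entire in $(\alpha,\alpha'^*)$. By displacement and analytic continuation, the symbol is the average of $\mathcal O$ in $\rho_S\otimes|0\rangle\langle0|$, with $U,U^\dagger$ replaced by $V,V^{-1}$.

The anti-Hermitian part of the generator has norm at most $\frac12|\alpha-\alpha'|\sum_j|\mu_j|$. In a one-time or two-time average, each instant is traversed once forward and once backward. Hence $|X(\alpha,\alpha')|\le e^{A|\alpha-\alpha'|}$, which gives the second branch. ∎

Theorems 1 and 3 below therefore hold at any emitter separation, with $R=\mathrm{Tr}_{\rm field}[V(\rho_S\otimes|0\rangle\langle0|)V^{-1}]$. Each $R$ is then a retarded problem with vacuum input and a complex classical drive, and must still be solved by a non-Markovian method.

## III. APPLICATION TO NONCLASSICAL WAVEPACKETS

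### A. N-photon wavepacket

Assume first that $[\rho_S,\hat n]=0$, as for the ground state. Let $P_\nu$ project on $\nu$ excitations, and write $\Pi_dZ=\sum_\nu P_{\nu+d}ZP_\nu$.

Fix $N\ge1$ and an accuracy parameter $L\ge4$, and put $\delta=\delta(L)$. For integers $-M/2<k\le M/2$ define

$$
\begin{aligned}
M&=\big\lceil\sqrt{2NL}+2L/3\big\rceil+1,\qquad\theta_k=2\pi k/M,\\
w_k&=\frac{N!\,e^N}{MN^N}\exp\big[N(e^{i\theta_k}-1-i\theta_k)\big].
\end{aligned}\tag{13}
$$

Keep only those $k$ for which $2\sqrt N|\sin(\theta_k/2)|\le\delta$, and let $K$ be their number. For each of them solve

$$
\dot R_k=\mathcal L_tR_k-i\sqrt N\,\big[e^{i\theta_k}u(t)c^\dagger+u^*(t)c,\ R_k\big],\qquad R_k(0)=\rho_S.\tag{14}
$$

**Theorem 1.** For every $N$ we have $K\le2\delta\sqrt L$, and at every time

$$
\Big\|\rho_{NN}(t)-\sum_{k\ \rm kept}w_k\,\Pi_0R_k(t)\Big\|_1\le3\delta e^{-L}.\tag{15}
$$

More generally, every admissible $X$ of order $d\in\{0,1\}$ satisfies

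$$
\Big|\langle N-d|X|N\rangle-\sum_{k\ \rm kept}w_kX(\sqrt Ne^{i\theta_k},\sqrt N)\Big|\le3\delta e^{-L}.\tag{16}
$$

The proof is in Appendix A. Since $\delta$ does not depend on $N$, error $\epsilon$ needs only $O(\log(1/\epsilon))$ equations, with a constant set by $\beta$ or by $A$. For $\beta<1$ we have

$$
K\le\frac{2\sqrt2\,L}{\sqrt{1-\beta}}
$$

for all envelopes, durations and modulations. By Eq. (16), the same weights give every matrix element in Eq. (11). Each term of the sum has norm at most $e/\sqrt{2L}<1$, so no large terms have to cancel.

Equation (4) implies $R_{-k}=e^{-i\theta_k\hat n}R_k^\dagger e^{i\theta_k\hat n}$, so only $k\ge0$ has to be solved. The table counts these equations for $L=18$, where the bound (15) is below $5\times10^{-7}$. The last column uses the two-emitter example of Ref. [5], a Gaussian pulse of bandwidth $\Gamma$, with $\beta=1$ and $A=2\pi^{1/4}$. All entries follow from the formulas by arithmetic.

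| $N$ | Hierarchy (2) | One emitter or $\lambda_a/2$ array, any pulse | Two lossless emitters at $\lambda_a/8$ |
|---|---|---|---|
| $10^2$ | $5151$ | 11 | 12 |
| $10^4$ | $5.0\times10^7$ | 9 | 10 |
| $10^6$ | $5.0\times10^{11}$ | 9 | 9 |

The restriction on $\rho_S$ can be removed. Averaging $X$ over phase rotations of the pulse mode gives an admissible operator of order zero with the same diagonal. A common phase of $\alpha$ and $\alpha'$ conjugates $\mathcal P$ by a rotation generated by $\hat n$. Hence Eq. (15) holds for any $\rho_S$ if $\Pi_0R_k$ is replaced by $\sum_d\Pi_d\mathcal P_k\Pi_d\rho_S$, where $\mathcal P_k$ is the propagator of Eq. (14). This uses at most $2N_a+1$ initial conditions for each $k$.

### B. The smallest possible number of equations

We now ask how well any choice of amplitudes and weights can do. A *$K$-term rule* consists of complex numbers $\alpha_k,\alpha_k',w_k$ for $k=1,\dots,K$, which may depend on $N$ and $\beta$. Its error is the supremum of

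$$
\Big\|\rho_{NN}-\sum_kw_k\Pi_0R(\alpha_k,\alpha_k')\Big\|_1
$$

over all arrays with $vv^\dagger\le\beta D$, all envelopes and times, and all $\rho_S$ commuting with $\hat n$. Let $\epsilon_K(N,\beta)$ be the infimum of this error over all rules.

**Theorem 2.** Let $0<\beta<1$, $s=\sqrt{1-\beta}$ and $q=(1-s)/(1+s)$. There is a constant $C_\beta$ such that, for every $K\ge1$,

$$
\frac{\sqrt{1-q^2}}{2(K+1)}\,q^K\le\liminf_{N\to\infty}\epsilon_K(N,\beta)\le\limsup_{N\to\infty}\epsilon_K(N,\beta)\le C_\beta K^{3/4}q^K.\tag{17}
$$

The upper bound is achieved by

$$
\alpha_k=\alpha_k'^*=\sqrt N+\frac{i\xi_k}{\sqrt{2s}},\qquad w_k=\frac{W_k}{\sqrt{\pi s}}\,e^{-(1/s-1)\xi_k^2},\tag{18}
$$

where $\xi_k$ and $W_k$ are the nodes and weights of $K$-point Gauss-Hermite quadrature for the weight $e^{-\xi^2}$.

The two bounds are proved in Appendices B and C. For bright pulses, the number of terms needed as $\epsilon\to0$ is therefore

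$$
(1+o(1))\,\frac{\ln(1/\epsilon)}{\ln(1/q)}.
$$

At $\beta=1/2$ the optimal rate is $q=3-2\sqrt2\approx0.17$ per term. As $\beta\to1$ we have $\ln(1/q)\sim2\sqrt{1-\beta}$. Thus neither the logarithm nor the factor $(1-\beta)^{-1/2}$ in Theorem 1 can be removed.

### C. General multimode wavepacket

Finally, let the input be any density operator $\varrho$ of $J$ orthonormal right-going modes $u_1,\dots,u_J$. It may be squeezed or entangled, and $\rho_S$ is arbitrary. For $\alpha,\alpha'\in\mathbb C^J$, let $R(\alpha,\alpha')$ solve Eq. (4) with $\varphi=\sum_i\alpha_iu_i$ and $\varphi'=\sum_i\alpha_i'u_i$.

Replace $A$ by its maximum over normalized combinations of the modes. The argument of Sec. II B then gives Eq. (10) for $J$ modes, with the Euclidean distance $|\alpha-\alpha'|$.

Put $\ell=\delta(1)$. Draw $\alpha$ from the Husimi function $Q(\alpha)=\pi^{-J}\langle\alpha|\varrho|\alpha\rangle$. Independently draw $\eta$ from $g(\eta)=(\pi\ell^2)^{-J}e^{-|\eta|^2/\ell^2}$, and set $\alpha'=\alpha+\eta$. Define

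$$
Y=\ell^{2J}e^{|\eta|^2/\ell^2}\,\frac{2\langle\alpha|\varrho|\alpha'\rangle\,\langle\alpha'|\alpha\rangle}{\langle\alpha|\varrho|\alpha\rangle+\langle\alpha'|\varrho|\alpha'\rangle}\,R(\alpha,\alpha').\tag{19}
$$

**Theorem 3.** At every time, the emitter state equals $\mathbb E[(Y+Y^\dagger)/2]$, and every sample satisfies $\|Y\|_1\le e\,\ell^{2J}$.

*Proof.* Positivity of $\varrho$ gives $2|\langle\alpha|\varrho|\alpha'\rangle|\le\langle\alpha|\varrho|\alpha\rangle+\langle\alpha'|\varrho|\alpha'\rangle$. Equation (10) gives $|\langle\alpha'|\alpha\rangle|\,\|R\|_1\le e^{-\Phi(|\eta|)}$. We also have $\Phi(x)\ge x^2/\ell^2-1$, which is trivial for $x\le\ell$ and follows from the monotonicity of $\Phi/x^2$ for $x\ge\ell$. These three facts prove the norm bound.

Two resolutions of the identity express the emitter state as

$$
\iint\frac{d^{2J}\alpha\,d^{2J}\alpha'}{\pi^{2J}}\langle\alpha|\varrho|\alpha'\rangle\langle\alpha'|\alpha\rangle R=\iint d^{2J}\alpha\,d^{2J}\alpha'\,\frac{Q(\alpha)+Q(\alpha')}2\,g(\alpha'-\alpha)\,Y.
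$$

The norm bound makes the integral absolutely convergent. Exchanging $\alpha$ and $\alpha'$ sends $Y$ to $Y^\dagger$, which gives the stated expectation. ∎

By Hoeffding's inequality, $2e^2\ell^{4J}\epsilon^{-2}\ln(2/p)$ samples estimate an observable of norm one to within $\epsilon$, with probability at least $1-p$. This number does not depend on the input state or its energy. The method requires samples from $Q$ and values of $\langle\alpha|\varrho|\alpha'\rangle$.

## IV. SUMMARY

We have replaced the $N$-photon hierarchy by uncoupled master equations whose number is bounded independently of $N$, with an explicit error bound at all times. They also give the output intensities and correlations, and the reduction holds with retardation. For bright pulses the optimal rate per term is exactly $(1-\sqrt{1-\beta})/(1+\sqrt{1-\beta})$. Arbitrary states of a fixed number of modes can be treated with a number of samples that is independent of the state.

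Some costs remain. As in the hierarchy, each equation has $4^{N_a}$ components and a Rabi frequency proportional to $\sqrt N$, which an integrator must resolve. The sampling bound is exponential in the number of pulse modes. The optimality statement concerns the rules defined in Sec. III B, not all possible algorithms.

## APPENDIX A: DERIVATION OF EQS. (15) AND (16)

Put $r=\sqrt N$ and $p_n=e^{-N}N^n/n!$, with $p_n=0$ for $n<0$. Then $p_{N-1}=p_N$, and Stirling's bound gives $1/p_N\le e\sqrt N$. The $k$th term in Eq. (16) is $e^{-iN\theta_k}\langle r|X|re^{i\theta_k}\rangle/(Mp_N)$, where

$$
\langle r|X|re^{i\theta}\rangle=\sum_m\sqrt{p_mp_{m-d}}\;e^{im\theta}\langle m-d|X|m\rangle.\tag{A1}
$$

The sum over all $M$ values of $k$ therefore equals

$$
\sum_{j\in\mathbb Z}\frac{\sqrt{p_{N+jM}\,p_{N+jM-d}}}{p_N}\,\langle N+jM-d|X|N+jM\rangle.\tag{A2}
$$

Its $j=0$ term is the desired matrix element.

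*Terms with $j\ne0$.* For $m\ge0$, both $p_{N+m}/p_N$ and $p_{N-1-m}/p_N$ are at most

$$
\prod_{l=1}^m\Big(1+\frac lN\Big)^{-1}\le e^{-E(m)},\qquad E(m)=\int_0^m\ln\Big(1+\frac xN\Big)dx.
$$

The standard inequality $(1+x)\ln(1+x)-x\ge x^2/(2+2x/3)$ gives $E(m)\ge m^2/(2N+2m/3)$. The choice of $M$ then ensures $E(M-1)\ge L$. By convexity, $E(|j|(M-1))\ge|j|L$.

Both indices in the $j$th term of Eq. (A2) lie at distance at least $|j|(M-1)$ from $\{N-1,N\}$. These terms therefore total at most $2/(e^L-1)\le2.04\,e^{-L}$.

*Discarded values of $k$.* Let $x_k=2\sqrt N|\sin(\theta_k/2)|$ and $\Delta=4\sqrt N/M$. Since $|\theta_k|\le\pi$, we have $x_k\ge\Delta|k|$. For a discarded $k$, $x_k>\delta$, and so

$$
\Phi(x_k)\ge Lx_k^2/\delta^2\ge L\max\{1,\Delta^2k^2/\delta^2\}.
$$

Use Eq. (10) and $1/(Mp_N)\le e\Delta/4$, and compare the sum with an integral. The discarded terms total at most

$$
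\frac e2\int_0^\infty e^{-L\max\{1,x^2/\delta^2\}}dx\le\frac e2\Big(1+\frac1{2L}\Big)\delta e^{-L}\le1.53\,\delta e^{-L}.
$$

Since $\delta\ge\sqrt8$, the two errors sum to less than $3\delta e^{-L}$. This proves Eq. (16). To obtain Eq. (15), apply it with $O_1=\Pi_0O$, use $\Pi_0\rho_{NN}=\rho_{NN}$, and maximize over $\|O\|\le1$.

*Number of terms.* Every kept $k$ has $\Delta|k|\le\delta$, so $K\le1+\delta M/(2\sqrt N)$. Also $M\le\sqrt{2NL}+2L/3+2$.

- If $N\ge L$, then $M/\sqrt N\le2.6\sqrt L$. Hence $K\le1+1.3\,\delta\sqrt L\le2\delta\sqrt L$.
- If $N<L$, then $K\le M\le2.6L\le2\delta\sqrt L$. ∎

## APPENDIX B: DERIVATION OF THE UPPER BOUND IN EQ. (17)

Scaled Gauss-Hermite rules have been used for Gaussian kernels [20]. Estimating Hermite coefficients through the Bargmann transform follows Ref. [21]. We write $h_n$ for the orthonormal Hermite functions, which satisfy $|h_n|\le\pi^{-1/4}$ on the real line [22].

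*The limit of large $N$.* Let $X$ be admissible of order zero, so that its symbol depends only on $\alpha\alpha'^*$. Put $f(\tau)=X(z,z^*)$ with $z=\sqrt N+i\tau/2$. This function is entire, and Eq. (10) gives

$$
|f(\tau)|\le e^{\beta(\mathrm{Re}\,\tau)^2/2}.\tag{B1}
$$

Fourier inversion of Eq. (A1) yields

$$
\langle N|X|N\rangle=\frac1{2\pi p_N}\int_{-\pi}^{\pi}e^{N(e^{i\theta}-1-i\theta)}f\big(-2i\sqrt N(e^{i\theta/2}-1)\big)\,d\theta.
$$

Substitute $\theta=\tau/\sqrt N$. By Eq. (B1), the integrand is bounded by $e^{-2(1-\beta)\tau^2/\pi^2}$. Functions obeying Eq. (B1) are equicontinuous on compact sets, by Cauchy's estimates. Hence, uniformly in $X$ as $N\to\infty$,

$$
\langle N|X|N\rangle=\frac1{\sqrt{2\pi}}\int e^{-\tau^2/2}f(\tau)\,d\tau+o(1)=\frac1{\sqrt{2\pi s}}\int\psi(y)\,dy+o(1).\tag{B2}
$$

Here $\psi(y)=e^{-y^2/(2s)}f(y/\sqrt s)$. It satisfies $|\psi(y_1+iy_2)|\le e^{-sy_1^2/2+y_2^2/(2s)}$.

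*Hermite coefficients.* Let $b_n=\int h_n\psi\,dy$ and $\zeta=(x+ip)/\sqrt2$. The overlap of $\psi$ with a coherent-state wavefunction gives

$$
e^{-|\zeta|^2/2}\Big|\sum_n\frac{b_n\zeta^{*n}}{\sqrt{n!}}\Big|=\pi^{-1/4}\Big|\int\psi(y)e^{-(y-x)^2/2-ipy}dy\Big|\le2e^{-s|\zeta|^2/(1+s)}.
$$

For the last step, shift the contour to $\mathrm{Im}\,y=-sp/(1+s)$ and integrate the Gaussian bound. The power series is thus bounded by $2e^{q|\zeta|^2/2}$. Cauchy's estimate on $|\zeta|^2=n/q$ gives

$$
|b_n|\le2\sqrt e\,n^{1/4}q^{n/2},\qquad n\ge1.\tag{B3}
$$

*Quadrature.* The rule (18) amounts to replacing $\int\psi\,dy$ in Eq. (B2) by

$$
\mathcal Q[\psi]=\sqrt2\sum_kW_ke^{\xi_k^2}\psi(\sqrt2\xi_k).
$$

This is exact for $h_n$ with $n<2K$.

By the Gauss remainder formula, the quadrature sum of an even monomial never exceeds its integral. Apply this term by term to $e^{(1-1/(4K))\xi^2}$ and use $\xi_k^2\le2K$. The result is $\sum_kW_ke^{\xi_k^2}\le2\sqrt{\pi eK}$, so $|\mathcal Q[h_n]|=O(\sqrt K)$ uniformly in $n$.

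The Cauchy-Schwarz inequality with weight $1+y^2$ gives $\int|h_n|\,dy\le\sqrt{\pi(n+3/2)}$. By Eq. (B3), the series $\psi=\sum_nb_nh_n$ therefore converges uniformly and in $L^1$. It follows that

$$
\Big|\int\psi\,dy-\mathcal Q[\psi]\Big|\le\mathrm{const}\sum_{n\ge2K}n^{3/4}q^{n/2}=O_\beta(K^{3/4}q^K).
$$

Together with Eq. (B2), and maximizing over observables as in Appendix A, this proves the upper bound. ∎

## APPENDIX C: DERIVATION OF THE LOWER BOUND IN EQ. (17)

We first find arrays that store the pulse. We then use a rank argument, in the spirit of the Hankel-matrix bounds of Ref. [14]. Fix $N$ and a $K$-term rule with error $\epsilon$, and put $\lambda_k=\alpha_k\alpha_k'^*$.

*Storing the pulse.* Take $H_S=0$, $D_{jl}=1/N_a$ and $v_j=\sqrt{\beta/N_a}$, with all emitters in the ground state. For $\beta=1/2$ this is the lossless model of Ref. [5] with spacing $\lambda_a$. Use the envelope $u(t)=e^{(t-T)/2}/\sqrt{1-e^{-T}}$ on $[0,T]$.

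For $m,n\le n_0$, Eq. (2) involves only symmetric Dicke states with $\nu\le n_0$ excitations. On these states, $b=N_a^{-1/2}\sum_j\sigma_j^-$ has matrix elements $\sqrt{\nu[1-(\nu-1)/N_a]}$. As $N_a\to\infty$, this finite system of equations converges to that of a damped oscillator.

The oscillator obeys $\dot b=-b/2-i\sqrt\beta\,a_{\rm in}$ plus vacuum noise. Hence $b(T)$ contains the pulse mode with amplitude of modulus $\sqrt{\beta(1-e^{-T})}$, and otherwise only vacuum modes. Letting $N_a\to\infty$ and then $T\to\infty$, we obtain

$$
\mathrm{Tr}[P_\nu\rho_{nn}(T)]\to B_n(\nu)=\binom n\nu\beta^\nu(1-\beta)^{n-\nu}.
$$

Only terms with $m=n$ in Eq. (3) contribute to $\mathrm{Tr}[P_\nu R]$. Dominated convergence then gives $\mathrm{Tr}[P_\nu R(\alpha_k,\alpha_k')]\to\pi_{\beta\lambda_k}(\nu)$, where $\pi_\mu(\nu)=e^{-\mu}\mu^\nu/\nu!$ for complex $\mu$. By Fatou's lemma,

$$
\sum_\nu\Big|B_N(\nu)-\sum_{k=1}^Kw_k\pi_{\beta\lambda_k}(\nu)\Big|\le\epsilon.\tag{C1}
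$$

*Rank argument.* For a summable sequence $f$, define a matrix with indices $0\le i,j\le K$ by

$$
\mathcal T[f]_{ij}=\sum_{x,y\ge0}f(x+y)\binom{x+y}x2^{-x-y}\,h_i(\tilde x)h_j(\tilde y),\qquad\tilde x=\frac{x-N\beta/2}{\sqrt{N\beta s/2}},
$$

and likewise for $\tilde y$. The bound on $h_n$ gives $\|\mathcal T[f]\|\le(K+1)\pi^{-1/2}\sum_\nu|f(\nu)|$.

For $f=\pi_\mu$, the weight in this sum factorizes as $\pi_{\mu/2}(x)\pi_{\mu/2}(y)$. Hence $\mathcal T[\pi_\mu]$ has rank at most one. By Eq. (C1), $\mathcal T[B_N]$ lies within $(K+1)\epsilon/\sqrt\pi$ of a matrix of rank at most $K$. Its smallest singular value therefore satisfies

$$
\sigma_{\min}(\mathcal T[B_N])\le(K+1)\,\epsilon/\sqrt\pi.\tag{C2}
$$

The left side does not depend on the rule.

For $f=B_N$, the weight is the trinomial distribution with probabilities $\beta/2,\beta/2,1-\beta$. The variables $\tilde x+\tilde y$ and $\tilde x-\tilde y$ are centered and uncorrelated, with variances $2s$ and $2/s$. By the central limit theorem, $(\tilde x,\tilde y)$ converges in distribution to the density

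$$
\frac1{2\pi}\exp\Big[-\frac{(\tilde x+\tilde y)^2}{4s}-\frac{s(\tilde x-\tilde y)^2}4\Big]=\sqrt{\frac{1-q^2}{4\pi}}\sum_{n\ge0}(-q)^nh_n(\tilde x)h_n(\tilde y).
$$

The equality is Mehler's formula. Since the $h_n$ are bounded and continuous, $\mathcal T[B_N]$ converges to a diagonal matrix whose smallest singular value is $q^K\sqrt{(1-q^2)/(4\pi)}$. Inserting this in Eq. (C2) proves the lower bound. ∎
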